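# Speed, Accuracy, and Stakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does optimal information acquisition make slow decisions less accurate than fast ones? Fudenberg, Strack, and Strzalecki (2018) proved that it does when the payoff difference between two alternatives is normally distributed. We answer the question for arbitrary priors and monotone payoffs. For an initially indifferent decision-maker, the accuracy of each choice falls with response time, at every cost of time, if and only if the posterior probability at which she is indifferent does not change over time. In particular, the prediction holds in every symmetric problem, whatever the tails or the number of modes of the prior, and it is strict unless the prior has two-point support. Without symmetry, it can be reversed by a three-point prior.

## 1. Introduction

In many binary choice tasks, mistakes take longer than correct answers.[^1] The classical model of sequential sampling cannot explain this. In that model the decision-maker knows how much is at stake, stops at a fixed level of confidence, and is equally accurate at all response times (Wald, 1947; Arrow, Blackwell, and Girshick, 1949).

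Fudenberg, Strack, and Strzalecki (2018) gave an explanation based on uncertain stakes, in a model going back to Chernoff (1961). A long and inconclusive deliberation suggests that little separates the alternatives, so the decision-maker lowers her standard of proof. They proved that accuracy then decreases with response time, a property known as *speed-accuracy complementarity*.

This intuition makes no reference to the shape of the prior, but the proof relies on the scale invariance of the normal family. Ekström and Vaicenavicius (2015) obtain falling confidence thresholds for arbitrary priors, but assume that every mistake costs the same. To our knowledge, the case of arbitrary priors and uncertain stakes has remained open. It raises two questions. Does complementarity depend on normality? If not, exactly which problems generate it?

We give two main results. Both are stated in terms of *confidence at indifference*: the posterior probability that a given alternative is better, evaluated where the two have the same expected payoff. We call a problem *balanced* if this probability is constant over time.

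First, Theorem 1 shows that complementarity holds in every balanced problem. It is strict as soon as the prior has three support points. The theorem contains both monotonicity results above, and it covers all symmetric problems, including those with fat-tailed, multimodal, or discrete priors.

Second, Theorem 2 shows that balance is necessary. In any unbalanced problem with an initially indifferent decision-maker and a high enough cost of time, slow choices of one alternative are strictly more accurate than fast ones.

The difficulty is that the payoff from stopping at a given confidence changes over time. We show that, in a balanced problem, this change matters only through one number, which measures the stakes at indifference. Our main new inequality says that this number never rises.

Section 2 describes the model. Sections 3 and 4 treat balanced and unbalanced problems, and Section 5 offers final remarks. Appendix A contains the proofs and Appendix B two technical lemmas.

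## 2. Setup and Confidence at Indifference

### 2.1. Setup

**Alternatives and Payoffs.** A decision-maker chooses between $a$ and $b$. The state $\theta\in\mathbb R$ has prior $\mu$, which gives positive probability to each sign and none to $\theta=0$. Choosing $a$ rather than $b$ yields $u(\theta)$, and we normalise the payoff of $b$ to zero. We assume that

$$u \text{ is non-decreasing},\qquad \theta u(\theta)>0\ \text{ for }\theta\neq0,\qquad \mathbb E|u(\theta)|<\infty .$$

Thus $a$ is correct if $\theta>0$, $b$ is correct if $\theta<0$, and $|u(\theta)|$ is the cost of a mistake. The leading case is $u(\theta)=\theta$.

**Evidence and Beliefs.** She observes $X_t=\theta t+B_t$, where $B$ is a standard Brownian motion independent of $\theta$. Other noise levels are covered by rescaling $\theta$. Given $X_t=x$, her posterior is proportional to $e^{\theta x-\theta^2t/2}\mu(d\theta)$.

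Her *confidence* is $p_t:=\mathbb P(\theta>0\mid\mathcal F^X_t)$. For $t>0$, it is a smooth increasing bijection from $x\in\mathbb R$ to $(0,1)$. We can therefore index posteriors by states $(t,p)\in\mathcal D:=(0,\infty)\times(0,1)$. We write $\mathbb E_{t,p}$ for the corresponding expectation and set $m(t,p):=\mathbb E_{t,p}[u(\theta)]$. Confidence evolves according to

$$dp_t=\sigma(t,p_t)\,dW_t,\qquad \sigma(t,p):=\operatorname{Cov}_{t,p}(\mathbf 1_{\theta>0},\theta)>0, \tag{1}$$

where $W$ is the innovation Brownian motion.

**Stopping Problem.** Time costs $c>0$ per unit. Starting from $(t,p)$, let $P_s$ be her confidence $s$ units of time later, and let $M_s:=m(t+s,P_s)$. Upon stopping she chooses $a$ if $M_s>0$ and $b$ otherwise. The gain from a stopping time $\tau$ with finite mean, and the value of continuing, are

$$J(\tau):=\mathbb E_{t,p}[M_\tau^+-c\tau]-M_0^+,\qquad \Gamma(t,p):=\sup_\tau J(\tau)\ge0 .$$

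At time zero these are defined in the same way from the prior. She uses the earliest optimal stopping time $\tau^*$, which is the first time at which $\Gamma$ vanishes.

The *accuracy* of each choice at response time $t>0$ is

$$A_a(t):=\mathbb P(\theta>0\mid \tau^*=t,\ a\text{ chosen}),\qquad A_b(t):=\mathbb P(\theta<0\mid \tau^*=t,\ b\text{ chosen}).$$

Monotonicity statements refer to suitable versions of these conditional probabilities.

### 2.2. Confidence at Indifference

The function $m(t,\cdot)$ has a strictly positive derivative and changes sign. Hence there is a unique $p^*(t)\in(0,1)$ with $m(t,p^*(t))=0$, and $p^*$ is smooth. We call $p^*(t)$ the *confidence at indifference*. It differs from $1/2$ when one kind of mistake is expected to cost more than the other.

The problem $(\mu,u)$ is **balanced** if $p^*$ is constant on $(0,\infty)$. This condition does not involve $c$, and it can be checked without solving the stopping problem.

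## 3. Speed and Accuracy in Balanced Problems

### 3.1. Comparative Statics in Time

**Theorem 1.** *Suppose the problem is balanced. For every $c>0$:*

1. *There are thresholds $0\le\underline p(t)<p^*<\overline p(t)\le1$ such that $\Gamma(t,p)>0$ if and only if $\underline p(t)<p<\overline p(t)$.*
2. *The threshold $\overline p$ is non-increasing and $\underline p$ is non-decreasing.*
3. *The accuracies $A_a$ and $A_b$ are non-increasing in response time.*

*If the support of $\mu$ has at least three points, then each threshold is strictly monotone wherever it lies in $(0,1)$, and $A_a$ and $A_b$ are strictly decreasing.*

The main application is to problems that treat the two alternatives alike.

**Corollary 1.** *Suppose $u$ is odd and $\mu$ is symmetric or, more generally, $\mu(d\theta)=e^{\lambda\theta}\nu(d\theta)$ for a symmetric measure $\nu$. Then, for every $c>0$, the probability of a correct choice given $\tau^*=t$ is non-increasing in $t$. It is strictly decreasing unless $\mu$ has two-point support. Consequently, errors are slower than correct choices in the likelihood-ratio order.*

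The proof of Theorem 1 starts from the observation that information is useful only when it can change the choice. In a balanced problem, Tanaka's formula turns this observation into the identity

$$J(\tau)=\mathbb E_{t,p}\left[\int_0^\tau S(t+s)\,dL_s-c\tau\right],\qquad S(t):=\partial_pm(t,p^*). \tag{2}$$

Here $L$ is one half of the local time of confidence at $p^*$.[^2] The decision-maker is in effect paid for visits to indifference, at a rate $S(t)$ that we call the *stakes at indifference*. Elapsed time thus affects her problem only through $\sigma$ and $S$, and both move against her.

**Proposition 1.** *(1) In any problem, $\partial_t\sigma\le0$ on $\mathcal D$, strictly so if the support of $\mu$ has at least three points. (2) In a balanced problem, $S$ is non-increasing.*

The monotonicity in part (1) is due to Ekström and Vaicenavicius (2015). Part (2) is the new ingredient. It is not immediate, because $S$ is the ratio of $\operatorname{Cov}(u(\theta),\theta)$ to $\sigma$, and part (1) makes the denominator fall. We show that the numerator falls at least as fast in proportional terms.

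Now compare two decision-makers with the same confidence, one of whom has deliberated for less time. By part (1), she can traverse any path of confidence at least as quickly as the other. By part (2), she is paid at least as much at each visit to indifference. She therefore continues whenever the other does.[^3]

### 3.2. Complementarity in Related Models

**Normal Priors.** Every normal prior is an exponential tilt of a centred one. Corollary 1 therefore includes the complementarity result of Fudenberg, Strack, and Strzalecki (2018), and extends it to any odd monotone payoff. Normal priors also remain balanced under loss aversion, where $u(\theta)=\theta$ for $\theta>0$ and $u(\theta)=\ell\theta$ for $\theta<0$, with $\ell>1$. Indeed, confidence and the sign of $m$ then depend only on the standardised posterior mean.

**Known Stakes.** If $u$ equals $u_+$ for $\theta>0$ and $-u_-$ for $\theta<0$, then $p^*=u_-/(u_++u_-)$ for every prior. This recovers the monotone boundaries of Ekström and Vaicenavicius (2015), and explains why they need no restriction on the prior.

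**Uncertain Signal Quality.** Suppose the payoff difference $v\ne0$ is symmetric and integrable, and the drift is $\theta=vz$ for an independent lognormal signal quality $z$. Then $u(\theta)=\mathbb E[v\mid\theta]$ is odd. It is also non-decreasing, because $\log|\theta|$ is $\log|v|$ plus normal noise. Hence Corollary 1 applies.

## 4. Speed and Accuracy in Unbalanced Problems

### 4.1. A Converse

**Theorem 2.** *Suppose the problem is not balanced. For all sufficiently large $c$:*

1. *There are times $t_1<t_2$ and a confidence $p$ such that stopping is optimal at $(t_1,p)$ but not at $(t_2,p)$.*
2. *If $\mathbb E[u(\theta)]=0$, there are two time intervals, $I_1$ preceding $I_2$, and an alternative that is chosen with positive probability in each, such that its accuracy is strictly higher given $\tau^*\in I_2$ than given $\tau^*\in I_1$.*

Together, the two theorems give the characterisation.

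**Corollary 2.** *Suppose $\mathbb E[u(\theta)]=0$. Then $A_a$ and $A_b$ are non-increasing for every $c>0$ if and only if the problem is balanced.*

When time is expensive, the decision-maker stops close to indifference. Choices of $a$ at time $t$ then have accuracy near $p^*(t)$, and choices of $b$ have accuracy near $1-p^*(t)$. These cannot both be non-increasing unless $p^*$ is constant.

For an example, let $u(\theta)=\theta$, and let $\theta$ equal $-1,1,2$ with probabilities $3/5,1/5,1/5$. The prior mean is zero. At indifference the posterior weights satisfy $w_{-1}=w_1+2w_2$, so $p^*=(1-w_2)/2$. Since $w_1/w_{-1}=e^{2x}/3\le1$, the evidence $x$ at indifference is bounded above, and $w_2/w_1=e^{x-3t/2}\to0$. Thus $p^*$ moves from $2/5$ to $1/2$. Early on, the decision-maker chooses $a$ as a gamble on a large gain. Once that gain has become implausible, she demands more confidence, so slow choices of $a$ are more accurate.

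### 4.2. Scope and Limitations

**Averaging over States.** As in the result we extend, accuracy is averaged over states drawn from the decision-maker's prior. We make no claim about accuracy conditional on a fixed $\theta$.

**Costs.** Theorem 2 concerns high costs. An unbalanced problem may still display complementarity at a particular cost.

## 5. Final Remarks

Speed-accuracy complementarity does not depend on normality. In a symmetric design with monotone payoffs, no choice of prior can reconcile the model with accuracy that rises over time. Such a finding would count against correct beliefs, Brownian evidence, a constant cost of time, or optimal stopping. Skewed designs offer a complementary test, since there the model predicts when the relation reverses. Whether a similar characterisation holds with more than two alternatives remains open.

## Appendix A. Proofs of the Main Results

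### A.1. Preliminaries

**Posteriors.** Let $|f|$ be bounded by a polynomial times $1+|u|$. For $t>0$, the Gaussian factor in the posterior allows differentiation under the integral. The posterior mean of $f$ is therefore smooth in $(t,x)$, with

$$\partial_x\mathbb E f=\operatorname{Cov}(f,\theta),\qquad \partial_t\mathbb E f=-\tfrac12\operatorname{Cov}(f,\theta^2). \tag{3}$$

Write $\mathbb E_\pm$ for the posterior expectation conditional on $\pm\theta>0$, and let $\Delta:=\mathbb E_+\theta-\mathbb E_-\theta>0$. Then

$$\sigma=p(1-p)\Delta,\qquad \partial_pm=\operatorname{Cov}(u,\theta)/\sigma>0 .$$

As $x\to\pm\infty$, the integral $\int u(\theta)e^{\theta x-\theta^2t/2}\mu(d\theta)$ tends to $\pm\infty$. This justifies the definition of $p^*$.

The process $M$ is a continuous, uniformly integrable martingale. On bounded time intervals the law of $X$ is equivalent to Wiener measure. Hence $\mathcal F^X_{0+}$ is trivial, and $\{\tau^*=0\}$ has probability zero or one.

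**Optimal Stopping.** We use the following standard result. For a continuous reward process of class (D) on a finite horizon, the first time the reward meets its Snell envelope is optimal (El Karoui, 1981).

Apply it to $M_s^+-cs$ with horizon $N$. The resulting times $\tau_N$ increase with $N$ and satisfy $c\,\mathbb E\tau_N\le\mathbb E|u|$. By uniform integrability, their limit is optimal for the infinite horizon. No $\tau_N$ exceeds the first zero of $\Gamma$, and no optimal rule stops before that zero. So the limit is $\tau^*$, and it has finite mean.

We also use the dynamic programming inequalities (Peskir and Shiryaev, 2006, Chapter I). For any $\tau$ with finite mean and any stopping time $\eta$,

$$J(\tau)\le J(\tau\wedge\eta)+\mathbb E_{t,p}\big[\mathbf 1_{\tau>\eta}\,\Gamma(t+\eta,P_\eta)\big]. \tag{4}$$

For bounded $\eta$,

$$\Gamma(t,p)\ge J(\eta)+\mathbb E_{t,p}\big[\Gamma(t+\eta,P_\eta)\big]. \tag{5}$$

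If $M$ keeps its sign up to $\eta$, then $J(\tau\wedge\eta)=-c\,\mathbb E[\tau\wedge\eta]$.

### A.2. Proof of Proposition 1

Fix $p$, let $x(t)$ be the evidence that gives confidence $p$ at time $t$, and let primes denote derivatives along this curve. Put $g(\theta):=x'(t)\theta-\theta^2/2$. By (3), $(\mathbb Ef)'=\operatorname{Cov}(f,g)$.

Confidence is constant along the curve, so $\operatorname{Cov}(\mathbf 1_{\theta>0},g)=0$. That is,

$$\mathbb E_+g=\mathbb E_-g=\mathbb Eg=:\gamma .$$

On a half-line where $x'(t)\theta\le0$ we have $g<0$, so $\gamma<0$. Moreover, $(\mathbb E_\pm f)'=\mathbb E_\pm[f(g-\gamma)]$.

**Part (1).** The concave quadratic $g-\gamma$ is positive at zero. It therefore equals $-\frac12(\theta-r_-)(\theta-r_+)$ with $r_-<0<r_+$. Since $\mathbb E_\pm[g-\gamma]=0$,

$$
\begin{aligned}
\Delta'&=\mathbb E_+[(\theta-r_+)(g-\gamma)]-\mathbb E_-[(\theta-r_-)(g-\gamma)]\\
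&=-\tfrac12\mathbb E_+\big[(\theta-r_-)(\theta-r_+)^2\big]-\tfrac12\mathbb E_-\big[(r_+-\theta)(\theta-r_-)^2\big]\le0 .
\end{aligned}
$$

Equality requires the posterior, and hence $\mu$, to be supported on $\{r_-,r_+\}$. As $\sigma=p(1-p)\Delta$, part (1) follows.

**Part (2).** Take $p=p^*$. By balance, $\mathbb Eu=0$ along the whole curve. Differentiating this identity gives

$$\mathbb E[ug]=0. \tag{6}$$

It also follows that $S=\mathbb E[u\theta]/\sigma$. Writing $\rho:=\Delta'/\Delta=\sigma'/\sigma$, we obtain

$$\sigma S'=\mathbb E\big[u\,\theta(g-\gamma-\rho)\big]. \tag{7}$$

The two numbers $\mathbb E_\pm[\theta(g-\gamma-\rho)]$ differ by $\Delta'-\rho\Delta=0$. Call their common value $e$, and define

$$R(\theta):=\theta\big(g(\theta)-\gamma-\rho\big)-\frac e\gamma\,g(\theta).$$

Then $\mathbb E_+R=\mathbb E_-R=0$. By (6) and (7), $\sigma S'=\mathbb E[uR]$.

The polynomial $R$ is a cubic with leading coefficient $-1/2$ and $R(0)=0$. Because it has mean zero on each open half-line, it has a root in each. Hence

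$$R(\theta)=-\tfrac12\,\theta(\theta-s_-)(\theta-s_+),\qquad s_-<0<s_+ .$$

For $\theta>0$, $R$ has the sign of $s_+-\theta$. For $\theta<0$, it has the sign of $s_--\theta$. Since $u$ is non-decreasing,

$$\mathbb E_\pm[uR]=\mathbb E_\pm\big[(u(\theta)-u(s_\pm))R(\theta)\big]\le0 .$$

Therefore $S'\le0$. ∎

### A.3. Proof of Theorem 1

Call a stopping time *regular* if it is bounded and $P$ stays in a fixed compact subset of $(0,1)$ up to that time. Every $\tau$ with finite mean is an increasing limit of regular stopping times $\tau_n$. By uniform integrability, $J(\tau_n)\to J(\tau)$.

**Step 1: The identity (2).** Tanaka's formula gives

$$d(P_s-p^*)^+=\mathbf 1_{P_s>p^*}\,dP_s+dL_s,$$

where $L$ is continuous, non-decreasing, and grows only when $P_s=p^*$.

By balance, $m(t,p)=k(t,p)(p-p^*)$, where

$$k(t,p):=\int_0^1\partial_pm\big(t,p^*+v(p-p^*)\big)\,dv .$$

The function $k$ is smooth and positive, and $k(t,p^*)=S(t)$. With $K_s:=k(t+s,P_s)$, we have $M=K(P-p^*)$ and $M^+=K(P-p^*)^+$. The product rule yields

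$$
\begin{aligned}
dM_s^+&=\mathbf 1_{P_s>p^*}\big(K_s\,dP_s+(P_s-p^*)\,dK_s+d\langle K,P\rangle_s\big)+K_s\,dL_s\\
&=\mathbf 1_{P_s>p^*}\,dM_s+S(t+s)\,dL_s .
\end{aligned}
$$

For regular $\tau$, the stochastic integral has mean zero, which gives (2). Monotone convergence extends (2) to every $\tau$ with finite mean.

**Step 2: $\Gamma$ is non-increasing in time.** Fix $0<t_1<t_2$, and let $P$ start from $(t_2,p)$. Define a clock, path by path, by

$$T'(s)=\frac{\sigma(t_2+s,P_s)^2}{\sigma(t_1+T(s),P_s)^2},\qquad T(0)=0 .$$

The right-hand side is continuous in $s$ and locally Lipschitz in $T$, so the solution is unique and adapted. By Proposition 1(1), $0<T'\le1$ as long as $t_1+T(s)\le t_2+s$. Hence the solution is global, $T(s)\le s$, and $s-T(s)$ is non-decreasing.

We claim that, for regular $\tau$,

$$\Gamma(t_1,p)\ge\mathbb E_{t_2,p}\left[\int_0^\tau S(t_1+T(s))\,dL_s-c\,T(\tau)\right]. \tag{8}$$

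Let $\tilde\tau:=T(\tau)$ and $\alpha(r):=T^{-1}(r\wedge\tilde\tau)$. Each $\alpha(r)$ is a stopping time. In the filtration $(\mathcal F_{\alpha(r)})_r$, the time $\tilde\tau$ is a bounded stopping time, and $\tilde P_r:=P_{\alpha(r)}$ is a continuous martingale with

$$\langle\tilde P\rangle_r=\int_0^{r\wedge\tilde\tau}\sigma(t_1+v,\tilde P_v)^2\,dv .$$

Adjoin an independent Brownian motion $B'$ and put

$$\tilde W_r:=\int_0^{r\wedge\tilde\tau}\frac{d\tilde P_v}{\sigma(t_1+v,\tilde P_v)}+B'_r-B'_{r\wedge\tilde\tau}.$$

By Lévy's characterisation, $\tilde W$ is a Brownian motion in the enlarged filtration $(\mathcal H_r)$. Since $\sigma$ is locally Lipschitz, equation (1) has pathwise uniqueness. Let $\hat P$ be its strong solution from $(t_1,p)$ driven by $\tilde W$. Then $\hat P$ has the law of confidence started at $(t_1,p)$, and it generates the same filtration as $\tilde W$.

Up to $\tilde\tau$, we have $\hat P=\tilde P$, and the Tanaka term of $\hat P$ is $\hat L_r=L_{\alpha(r)}$. The right-hand side of (8) is therefore $\mathbb E[Z_{\tilde\tau}]$, where

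$$Z_r:=\int_0^rS(t_1+v)\,d\hat L_v-cr .$$

It remains to check that the extra information in $(\mathcal H_r)$ has no value. Let $F$ be the conditional distribution function of $\tilde\tau$ given the whole path of $\tilde W$. The increments of $\tilde W$ after $r$ are independent of $\mathcal H_r$, so $F(r)$ depends only on the path up to $r$. Thus, for each $v\in(0,1)$, the time $\tau_v:=\inf\{r:F(r)\ge v\}$ is a bounded stopping time of $\hat P$. By Step 1,

$$\mathbb E[Z_{\tilde\tau}]=\int_0^1\mathbb E[Z_{\tau_v}]\,dv\le\Gamma(t_1,p).$$

This proves (8).

By Proposition 1(2), $S(t_1+T(s))\ge S(t_2+s)$. So (8) and (2) give $\Gamma(t_1,p)\ge J(\tau)+c\,\mathbb E[\tau-T(\tau)]$. Letting regular times increase to the optimal time from $(t_2,p)$, we conclude that

$$\Gamma(t_1,p)\ge\Gamma(t_2,p)+c\,\mathbb E_{t_2,p}\big[\tau^*-T(\tau^*)\big]\ge\Gamma(t_2,p). \tag{9}$$

**Step 3: Thresholds.** By Lemma 1, $\Gamma(t,p^*)>0$ and the set $\{\Gamma=0\}$ is closed in $\mathcal D$.

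Suppose $\Gamma(t,q)=0$ and $p>q>p^*$. Start from $(t,p)$ and let $\eta$ be the hitting time of $q$. Up to $\eta$, $M$ is positive. On $\{\eta<\infty\}$, (9) gives $\Gamma(t+\eta,q)=0$. So (4) implies $\Gamma(t,p)=0$. The same argument applies below $p^*$.

This proves part 1, and part 2 follows from (9).

**Step 4: Strictness.** Let $\mu$ have at least three support points. Suppose, for a contradiction, that $\overline p\equiv q<1$ on an interval $[t_0,t_3]$ with $0<t_0<t_3$. Choose $t_0<t_1<t_2<t_3$ and $q_0\in(p^*,q)$. Put $h:=t_3-t_2$ and $d:=q-q_0$. Below, $\varepsilon$ is small, with $0<\varepsilon\le\frac12\min\{d,1-q\}$, and all constants are positive and independent of $\varepsilon$.

First, start from $(t_2,q-\varepsilon)$. Let $\zeta$ be the exit time of $P$ from $(q_0,q)$, capped at $h$. Then $\tau^*\ge\zeta$. By the strict form of Proposition 1(1) and compactness, there is $\delta>0$ such that

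$$T'(s)\le\frac{\sigma(t_2+s,P_s)^2}{\sigma(t_1+s,P_s)^2}\le1-\delta\qquad\text{for }s\le\zeta .$$

So (9) gives $\Gamma(t_1,q-\varepsilon)\ge c\delta\,\mathbb E\zeta$.

To bound $\mathbb E\zeta$ from below, note that $\varepsilon=\mathbb E[q-P_\zeta]\le d\,\mathbb P(P_\zeta\ne q)$. If $\bar\sigma$ bounds $\sigma$ on $[t_2,t_3]\times[q_0,q]$, then

$$\mathbb P(P_\zeta\neq q)\le\mathbb P(P_\zeta=q_0)+\mathbb P(\zeta=h)\le\Big(\frac{4\bar\sigma^2}{d^2}+\frac1h\Big)\mathbb E\zeta .$$

Combining these bounds with (9),

$$\Gamma(t,q-\varepsilon)\ge C_1\varepsilon\qquad\text{for all }0<t\le t_1. \tag{10}$$

Next, start from $(t_0,q)$. Let $\eta$ be the exit time of $P$ from $(q-\varepsilon,q+\varepsilon)$, capped at $t_1-t_0$. Since $\sigma$ is locally bounded away from zero, $\mathbb E\eta\le C_2\varepsilon^2$. The cap is therefore reached with probability at most $C_3\varepsilon^2$. The martingale property then gives $\mathbb P(P_\eta=q-\varepsilon)\ge\frac12-C_3\varepsilon^2$. By (2), (5), and (10),

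$$\Gamma(t_0,q)\ge C_1\varepsilon\big(\tfrac12-C_3\varepsilon^2\big)-c\,C_2\varepsilon^2 .$$

This is positive for small $\varepsilon$, contradicting $\overline p(t_0)=q$. The argument for $\underline p$ is the mirror image.

**Step 5: Accuracy.** Suppose $a$ is chosen at time $\tau^*=t>0$. The stopping set is closed and confidence is continuous, so

$$\overline p(t)\le p_t\le\overline p(t-).$$

Since $A_a(t)=\mathbb E[p_{\tau^*}\mid\tau^*=t,\ a\text{ chosen}]$, it obeys the same bounds. For two such times $t<t'$,

$$A_a(t')\le\overline p(t'-)\le\overline p(t)\le A_a(t).$$

Here $\overline p(t)\le p_t<1$. By Step 4, the middle inequality is therefore strict when $\mu$ has at least three support points. The same argument with $1-\underline p$ applies to $A_b$. ∎

### A.4. Proof of Corollary 1

The posterior is proportional to $e^{\theta(x+\lambda)-\theta^2t/2}\nu(d\theta)$. At $x=-\lambda$ it is symmetric, so $m=0$ and $p=1/2$. The problem is therefore balanced.

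The reflection $\theta\mapsto-\theta$ maps the posterior at $(t,p)$ to the posterior at $(t,1-p)$, and maps $M$ to $-M$. It leaves $J$ unchanged, because $M^+-(-M)^+=M$ is a martingale. Hence $\underline p=1-\overline p$.

By Step 5, the probability $A(t)$ of a correct choice given $\tau^*=t$ lies in $[\overline p(t),\overline p(t-)]$, whichever alternative is chosen. The monotonicity claims follow as in that step.

Finally, the law of $\tau^*$ given an error has density proportional to $(1-A)/A$ with respect to its law given a correct choice. This ratio is non-decreasing. ∎

### A.5. Proof of Theorem 2

Choose $0<t_1<t_2$ with $p^*(t_1)\ne p^*(t_2)$.

**Part 1.** Take $p=p^*(t_2)$. By Lemma 1, $\Gamma(t_2,p)>0$ for every $c$. By Lemma 2, $\Gamma(t_1,p)=0$ for large $c$.

**Part 2.** Suppose $p^*(t_1)<p^*(t_2)$. In the opposite case, exchange the roles of $a$ and $b$. Let $I_j:=(t_j,t_j+h)$. Choose $h<t_2-t_1$ and $\varepsilon>0$ so small that $p^*\pm\varepsilon\in(0,1)$ on $[t_1,t_2+h]$ and

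$$\sup_{I_1}p^*+\varepsilon<\inf_{I_2}p^*-\varepsilon .$$

By Lemma 2, for large $c$ all continuation states with $t\in[t_1,t_2+h]$ satisfy $|p-p^*(t)|<\varepsilon$. By continuity of paths, $|p_{\tau^*}-p^*(\tau^*)|\le\varepsilon$ on $\{\tau^*\in I_j\}$. So choices of $a$ in $I_2$ are strictly more accurate than choices of $a$ in $I_1$. It remains to show that both occur with positive probability.

We first show that the martingale $M_t=\mathbb E[u(\theta)\mid\mathcal F_t^X]$, which starts at zero, has zeros at arbitrarily small positive times almost surely. Otherwise, by triviality of $\mathcal F^X_{0+}$, it would almost surely have one fixed strict sign on an initial interval. Stopped at its first positive zero, it would then be a non-zero martingale of one sign with mean zero, which is impossible.

By Lemma 1, $\tau^*>0$ almost surely. So there is $t_0\in(0,t_1)$ such that the first zero $\eta$ of $M$ after $t_0$ satisfies $\mathbb P(\eta<\tau^*\wedge t_1)>0$. By Lemma 1 and compactness, there is $\delta\in(0,\varepsilon)$ such that $\Gamma>0$ on the tube

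$$\{(t,p):\ t_0\le t\le t_2+h,\ |p-p^*(t)|<\delta\}.$$

Fix $j\in\{1,2\}$, and consider the continuations of the confidence path after $\eta$ that

- stay in the tube until $t_j$,
- stay above $p^*-\delta$ until $t_j+h/2$, and
- exceed $p^*+\varepsilon$ at time $t_j+h/2$.

They correspond to a non-empty open set of evidence paths. Given $\mathcal F^X_\eta$, the law of the subsequent evidence increments on a bounded interval is equivalent to Wiener measure, so this set has positive probability. On it, the decision-maker stops during $I_j$ above the tube, and so chooses $a$. ∎

Corollary 2 follows from Theorem 1(3) and Theorem 2(2).

## Appendix B. Technical Lemmas

Neither lemma assumes balance.

**Lemma 1.** *The set $\{\Gamma>0\}$ is open in $\mathcal D$. The value of continuing is strictly positive at every posterior with $\mathbb E[u(\theta)]=0$, including the prior if it has this property.*

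*Proof.* Let $\mu_{t,p}$ denote the posterior. Regard a bounded stopping time $\tau$ as a function of the path $Y$ of future evidence increments. With $\mathbb E^0$ denoting expectation under Wiener measure and $\Lambda^\theta:=e^{\theta Y_\tau-\theta^2\tau/2}$,

$$\mathbb E_{t,p}[M^+_\tau-c\tau]=\mathbb E^0\left[\Big(\int u\,\Lambda^\theta\,d\mu_{t,p}\Big)^+-c\tau\int\Lambda^\theta\,d\mu_{t,p}\right].$$

We have $\mathbb E^0\Lambda^\theta=1$, and the measure $(1+|u|)\mu_{t,p}$ is continuous in $(t,p)$ in total variation. So this expression is continuous in $(t,p)$. Hence $\Gamma$ is a supremum of continuous functions, and $\{\Gamma>0\}$ is open.

Now suppose $\mathbb E[u(\theta)]=0$. Sample for $h$ units of time and choose $a$ exactly when the evidence increment is positive. With $\Phi$ the standard normal distribution function, this yields

$$\mathbb E\Big[u(\theta)\big(\Phi(\theta\sqrt h)-\tfrac12\big)\Big]-ch .$$

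The integrand is non-negative. By Fatou's lemma, the expectation divided by $\sqrt h$ has lower limit at least $\mathbb E[\theta u(\theta)]/\sqrt{2\pi}>0$ as $h\downarrow0$. The gain is therefore positive for small $h$. ∎

**Lemma 2.** *Fix $0<t_1<t_2$ and $\varepsilon>0$. For all sufficiently large $c$, $\Gamma(t,p)=0$ whenever $t\in[t_1,t_2]$ and $|p-p^*(t)|\ge\varepsilon$.*

*Proof.* Learning $\theta$ for free bounds the value of continuing, so

$$\Gamma(t,p)\le\min\{\mathbb E_{t,p}[u^+],\mathbb E_{t,p}[u^-]\}.$$

By (3), the first term increases in $p$ and the second decreases. They are equal at $p^*(t)$. Hence $\Gamma\le C$ on $[t_1,t_2+2]\times(0,1)$, for a constant $C$ independent of $c$.

Reduce $\varepsilon$ if necessary so that the band $\{t_1\le t\le t_2+2,\ |p-p^*(t)|\le2\varepsilon\}$ is a compact subset of $\mathcal D$. Let $\bar\sigma$ bound $\sigma$ on this band. Choose $h\le1$ such that $p^*$ varies by less than $\varepsilon/2$ on subintervals of $[t_1,t_2+2]$ of length $h$.

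First take $t\in[t_1,t_2+1]$ and $|p-p^*(t)|=\varepsilon$. Let $\eta$ be the first time that $|P_s-p|=\varepsilon/2$, capped at $h$. Up to $\eta$, the state stays in the band and $M$ keeps its sign. For any $\tau$, Markov's inequality gives

$$\mathbb P(\tau>\eta)\le\mathbb P(\tau\wedge\eta=h)+\mathbb P\big(|P_{\tau\wedge\eta}-p|=\varepsilon/2\big)\le\Big(\frac1h+\frac{4\bar\sigma^2}{\varepsilon^2}\Big)\mathbb E[\tau\wedge\eta].$$

By (4), $J(\tau)\le0$ once $c\ge C(1/h+4\bar\sigma^2/\varepsilon^2)$. Fix such a $c$, and note that $c\ge C$.

Now take $t\in[t_1,t_2]$ and $|p-p^*(t)|>\varepsilon$. Let $\eta$ be the first time that $|P_s-p^*(t+s)|=\varepsilon$, capped at $1$. Again $M$ keeps its sign up to $\eta$. By the first case, $\Gamma(t+\eta,P_\eta)=0$ unless $\eta=1$. So (4) gives

$$J(\tau)\le C\,\mathbb P(\tau\wedge\eta=1)-c\,\mathbb E[\tau\wedge\eta]\le(C-c)\,\mathbb E[\tau\wedge\eta]\le0 . \qquad ∎$$

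[^1]: See Luce (1986) and Ratcliff and McKoon (2008) for evidence. Drugowitsch et al. (2012) and Tajima, Drugowitsch, and Pouget (2016) compute optimal collapsing boundaries for perceptual and value-based choice.

[^2]: Carr and Jarrow (1990) express the time value of an option through local time in a similar way.

[^3]: Comparing diffusions by a change of clock is a known technique (Hobson, 1998; Janson and Tysk, 2003). Gonçalves (2024, Appendix B) uses it to obtain shrinking thresholds for belief diffusions with a flow cost and a stopping payoff that is a fixed function of the belief. Step 2 of our proof adapts that comparison to the time-dependent reward in (2).
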